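\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[includehead,includefoot,margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\he}{\widehat{e}}
\newcommand{\hrho}{\widehat{\rho}}
\newcommand{\hsigma}{\widehat{\sigma}}
\newcommand{\homega}{\widehat{\omega}}
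\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Slices and locally nilpotent derivations]{Slices and homogeneous
  locally nilpotent derivations on $\TT$-varieties of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it 2020 Mathematics Subject Classification}: 14R20, 13N15, 14M25.\\
  \mbox{\hspace{11pt}}{\it Key words}: locally nilpotent derivation,
  slice, polyhedral divisor, Demazure root}

\begin{abstract}
  Consider a normal affine variety $X=\spec A$ in characteristic zero
  on which a torus acts with complexity at most one. Liendo classified
  the homogeneous locally nilpotent derivations of $A$. In the
  principal case, that of horizontal type, his proof rests on the
  classification for surfaces due to Flenner and Zaidenberg and on
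  cyclic coverings.

  We give a short proof of the whole classification which uses
  neither. A homogeneous slice provides coordinates in which the
  derivation is toric, and one inequality between orders of vanishing
  then yields the conditions on the polyhedral divisor of $X$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

We work over an algebraically closed field $\KK$ of characteristic
zero. Let $\TT$ be a torus with character lattice $M$, acting
effectively on a normal affine variety $X=\spec A$. Then $A$ is a
graded subalgebra of $K_0[M]$, where $K_0$ is the field of invariant
rational functions, and the complexity of the action is the
transcendence degree of $K_0$. The $\KK_+$-actions on $X$ normalized
by $\TT$ correspond to the homogeneous locally nilpotent derivations
(LNDs) of $A$. Those which annihilate $K_0$ are of \emph{fiber type},
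and the others are of \emph{horizontal type}.

For toric varieties the description of these actions goes back to
Demazure \cite{De}, and for $\CC^*$-surfaces it is due to Flenner and
Zaidenberg \cite{FZ}. Using the polyhedral divisors of Altmann and
Hausen \cite{AH}, Liendo \cite{Li} classified the homogeneous LNDs in
complexity zero and one. His main theorem \cite[Theorem~3.28]{Li}
concerns the horizontal type. Arzhantsev and Liendo
\cite[Theorem~1.10]{AL} restated it in terms of the vertices of the
polyhedral divisor. It was extended to perfect fields by Langlois and
Liendo \cite{LL}, and to all fields by Langlois \cite{La}.

The proof in \cite{Li} has three stages. First the kernel is
determined from its factorial closedness, normality and dimension.
Next the results of \cite{FZ} are applied to a family of
two-dimensional subalgebras, to show that a certain subalgebra of $A$
is toric. Finally, the stability of $A$ under a derivation of that
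subalgebra is examined in three successive cases, the last of which
requires lifting the derivation to a normalized cyclic covering. The
later proofs also pass through surfaces and cyclic coverings, see
\cite[Corollaries~2.6 and~5.6]{LL} and \cite[Theorem~2.5 and
Corollary~2.6]{La}.

In this paper we argue directly. Let $\partial$ be of horizontal type.
Inverting the homogeneous elements of its kernel turns $A$ into a ring
$\KK[y_1^{\pm1},\ldots,y_n^{\pm1}][x]$ with homogeneous variables, and
$\partial$ into $d/dx$. The Laurent monomials of degree zero in these
variables are the powers of one element $t$. We take $t$ as the
coordinate on the base curve, and we choose the characters $\chi^m$
among the Laurent monomials too. This identifies the curve, its
distinguished points and the formula for $\partial$ in one step
(Lemma~\ref{normal-form}). The kernel is then read off the formula. To
decide when the formula preserves $A$, we place $A$ between two toric
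algebras and compare leading terms at each point of the curve
(Lemma~\ref{stable}).

We obtain Liendo's main theorem, with its original conditions, as
Theorem~\ref{main}. His two other classification results, for toric
varieties and for the fiber type, are Theorems~\ref{toric-thm}
and~\ref{fiber-thm}. No result on LNDs is quoted. Beyond the
presentation of $A$ by a polyhedral divisor, we need only elementary
convex geometry and the Riemann--Roch theorem for curves.

The statements of these three theorems are Liendo's, as is the idea of
comparing $A$ with toric algebras. The inequalities \eqref{V} below
are those of \cite[Definition~1.9]{AL}. The slice construction is
classical, see \cite[Chapter~1]{Fr} and, for its graded form,
\cite[Section~1]{KPZ}. Local slices have been applied to horizontal
actions before: in \cite[Lemma~2.1]{La}, to prove geometric
integrality and to identify an affine base curve, and in
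\cite[Lemma~6.4]{W}, to estimate the degree of the derivation. In the
toric case, Dubouloz and Liendo \cite{DL} also find the rational form
of the derivation first and test its regularity afterwards. Our
contribution is to let the slice choose the whole presentation of $A$,
and to derive the classification in that presentation without
surfaces or coverings.

Section~\ref{pre} fixes the notation and contains two preparatory
lemmas. Toric varieties are treated in Section~\ref{toric}, and
complexity one in Section~\ref{com1}, at the end of which we return to
surfaces. All LNDs are assumed to be nonzero, and all cones are
rational and polyhedral unless they are said to be open.

\section{Preliminaries}
\label{pre}

\subsection{Combinatorial description of $\TT$-varieties}

Let $M$ and $N$ be dual lattices of rank $n$. We write $u(m)$ for the
pairing of $u\in N_\QQ$ with $m\in M_\QQ$. We fix a pointed cone
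$\sigma\subseteq N_\QQ$ with dual cone $\sigma^\vee$, and put
$\sigma^\vee_M=\sigma^\vee\cap M$.

\begin{definition}
  A \emph{$\sigma$-polyhedral divisor} $\DD=\sum_z\Delta_z\cdot z$ on
  a smooth curve $C$ assigns to each point $z$ a polyhedron
  $\Delta_z=\conv(V_z)+\sigma$ with finite vertex set
  $V_z\subseteq N_\QQ$, where $V_z=\{0\}$ for almost all $z$. For
  $m\in\sigma^\vee$ we set
  $$h_z(m)=\min_{v\in V_z}v(m)\qquad\mbox{and}\qquad
  \DD(m)=\sum_{z\in C}h_z(m)\cdot z\,.$$
  On an affine curve every $\DD$ is called \emph{proper}. On a
  projective curve, $\DD$ is \emph{proper} if the Minkowski sum
  $\deg\DD=\sum_z\Delta_z$ lies in $\sigma$ and if, whenever
  $\deg\DD(m)=0$, the vector $m$ is on the boundary of $\sigma^\vee$
  and $\DD(m)$ has a principal multiple.
\end{definition}

Let $K_0=\KK(C)$. By \cite[Theorems~3.1 and~3.4]{AH}, the coordinate
rings of the normal affine varieties with an effective $\TT$-action of
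complexity one are exactly the algebras
$$A=A[C,\DD]=\bigoplus_{m\in\sigma^\vee_M}A_m\chi^m\subseteq K_0[M],
\qquad A_m=H^0(C,\OO_C(\lfloor\DD(m)\rfloor))\,,$$
with $\DD$ proper. Inverting all nonzero homogeneous elements of $A$
gives $K_0[M]$. For $f\in K_0^*$ and $m\in M$, the definition of $A$
reads
\begin{equation}\label{member}
  f\chi^m\in A\quad\Longleftrightarrow\quad m\in\sigma^\vee
  \ \mbox{ and }\ \ord_zf+v(m)\geq0
  \ \mbox{ for all } z\in C,\ v\in V_z\,.
\end{equation}

A \emph{change of characters} replaces $\chi^m$ by $\psi(m)\chi^m$,
where $\psi:M\to K_0^*$ is a homomorphism. By \eqref{member}, the same
algebra $A$ is then described by the proper divisor in which each
$\Delta_z$ is translated by $\ord_z\circ\,\psi\in N$.

For an open subset $C_0\subseteq C$, the \emph{quasifan}
$\Lambda(\DD|_{C_0})$ is the coarsest subdivision of $\sigma^\vee$
into cones on which all the $h_z$, $z\in C_0$, are linear. Thus its
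maximal cones are the full-dimensional sets of the form
\begin{equation}\label{maxcone}
  \{m\in\sigma^\vee\mid h_z(m)=v_z(m)\mbox{ for all }z\in C_0\},
  \qquad v_z\in N_\QQ\,,
\end{equation}
and for such a cone each $v_z$ belongs to $V_z$.

The next lemma provides elements for which a given inequality in
\eqref{member} is an equality.

\begin{lemma}\label{test}
  Let $z\in C$.
  \begin{enumerate}[(i)]
  \item Every vector of $\sigma^\vee_M$ has a positive multiple $m$
    such that $\ord_zf=-h_z(m)$ for some $f\in A_m$.
  \item Given $v\in V_z$ and $e\in M$, there is $f\chi^m\in A$ with
    $\ord_zf+v(m)=0$ such that both $m$ and $m+e$ lie in the interior
    of $\sigma^\vee$ and attain their minimum on $\Delta_z$ only at
    $v$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Every evaluation of $\DD$ has a multiple which is integral and base
  point free. This is clear if $C$ is affine or if some multiple is
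  principal. Otherwise the degree is positive and Riemann--Roch
  applies. This gives (i).

  The vectors attaining their minimum on $\Delta_z$ only at the vertex
  $v$ form a nonempty open cone contained in $\sigma^\vee$. For (ii),
  apply (i) to a lattice point of this cone and raise the resulting
  element $f\chi^m$ to a high power.
\end{proof}

When $e$ is understood, we call an element as in (ii) a \emph{test
  element} for $(z,v)$.

\subsection{Locally nilpotent derivations and slices}

A derivation $\partial$ of an $M$-graded domain is \emph{locally
  nilpotent} if each element is killed by a power of $\partial$, and
\emph{homogeneous} if the images of homogeneous elements are
homogeneous. In the latter case, for homogeneous
$a,b\notin\ker\partial$ the two terms of
$\partial(ab)=a\,\partial b+b\,\partial a$ have the same degree. So
$\partial$ shifts all degrees by one vector $e=\deg\partial$. We keep
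the symbol $\partial$ for its extensions to rings of fractions.

The following is the graded form of the slice theorem, cf.\
\cite{Fr,KPZ}.

\begin{lemma}\label{slice}
  Let $\partial$ be a homogeneous LND of degree $e$ on $A$. Let $S$ be
  the set of nonzero homogeneous elements of $\ker\partial$, and let
  $R=S^{-1}\ker\partial$. Then $S^{-1}A=R[x]$ is a polynomial ring in
  a homogeneous element $x$ of degree $-e$, and $\partial=d/dx$.
\end{lemma}

\begin{proof}
  On $S^{-1}A$ the derivation $\partial$ is locally nilpotent with
  kernel $R$. Choose a homogeneous $a\in A$ with
  $\partial a\neq0=\partial^2a$ and put $x=a/\partial a$, so that
  $\partial x=1$. If $b\in S^{-1}A$ and $\partial b\in R[x]$, then $b$
  differs from a polynomial primitive of $\partial b$ by an element of
  $R$. By induction on the least $j$ with $\partial^jb=0$, we get
  $S^{-1}A=R[x]$. Finally, $\partial^j$ sends a polynomial in $x$ of
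  degree $j$ with leading coefficient $c$ to $j!\,c\neq0$, so $x$ is
  transcendental over $R$.
\end{proof}

\section{Locally nilpotent derivations on toric varieties}
\label{toric}

Here $F$ is any field of characteristic zero, and derivations are
$F$-linear. For $\rho\in N$ and $e\in M$, the formula
$\partial_{\rho,e}(\chi^m)=\rho(m)\chi^{m+e}$ defines a derivation of
$F[M]$.

\begin{definition}
  We write $e\in S_\rho(\sigma)$, and call $e$ a \emph{Demazure root},
  if $\rho$ spans an extremal ray of $\sigma$, $\rho(e)=-1$, and $e$
  is nonnegative on all the other extremal rays.
\end{definition}

A subset of a pointed cone spans it if and only if it contains a
generator of each extremal ray. Hence, if $\rho\in\sigma\cap N$,
$\rho(e)=-1$, and $U$ is any set spanning $\sigma$, then
\begin{equation}\label{root}
  e\in S_\rho(\sigma)\quad\Longleftrightarrow\quad
  \sigma\mbox{ is spanned by }\rho\mbox{ and }\{u\in U\mid u(e)\geq0\}\,.
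\end{equation}

Taking $\Gamma=\sigma^\vee_M$ in the next theorem gives
\cite[Theorem~2.7]{Li}.

\begin{theorem}\label{toric-thm}
  If $e\in S_\rho(\sigma)$, then $\partial_{\rho,e}$ is an LND of
  $F[\sigma^\vee_M]$ with kernel $F[\sigma^\vee_M\cap\rho^\perp]$.

  Conversely, let $\Gamma\subseteq M$ be a monoid which spans $M$ as a
  group and $\sigma^\vee$ as a cone. Then every homogeneous LND of
  $F[\Gamma]$ equals $\lambda\partial_{\rho,e}$ with $\lambda\in F^*$
  and $e\in S_\rho(\sigma)$.
\end{theorem}

\begin{proof}
  Let $e\in S_\rho(\sigma)$ and $m\in\sigma^\vee_M$. Either
  $\rho(m)=0$ or $m+e\in\sigma^\vee$, and
  $\partial_{\rho,e}^{\rho(m)+1}\chi^m=0$. The first assertion
  follows.

  Now let $\partial$ be a homogeneous LND of degree $e$ on
  $F[\Gamma]$. On $F[M]$ we have $\partial\chi^m=\ell(m)\chi^{m+e}$,
  where $\ell:M\to F$ is additive and nonzero. With
  $\lambda=-\ell(e)$,
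  $$\partial^j\chi^m=\prod_{i=0}^{j-1}\big(\ell(m)-i\lambda\big)
  \cdot\chi^{m+je}\,.$$
  Local nilpotency gives $\ell(\Gamma)\subseteq\lambda\ZZ_{\geq0}$.
  Thus $\lambda\neq0$, the form $\rho=\ell/\lambda$ lies in
  $\sigma\cap N$, and $\rho(e)=-1$.

  For $m\in\Gamma$ and $j=\rho(m)$ the product above is nonzero, so
  $m+\rho(m)e\in\Gamma$. Therefore, for every $u\in\sigma$, the vector
  $u+u(e)\rho$ is nonnegative on $\Gamma$ and so lies in $\sigma$. It
  vanishes on $e$. If $u(e)<0$, then $u$ is the sum of this vector and
  a positive multiple of $\rho$. By \eqref{root} with $U=\sigma$ we
  obtain $e\in S_\rho(\sigma)$.
\end{proof}

\section{Locally nilpotent derivations in complexity one}
\label{com1}

From now on $A=A[C,\DD]$ with $\DD$ proper.

\subsection{Homogeneous LNDs of fiber type}

For $e\in S_\rho(\sigma)$ we put, as in \cite{Li},
$$D_e=\sum_{z\in C}\ \max_{m\in\sigma^\vee_M\setminus\rho^\perp}
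\big(h_z(m)-h_z(m+e)\big)\cdot z\,.$$
The coefficient at $z$ equals $-\min_{v\in V_z}v(e)$. Indeed,
$h_z(m+e)\geq h_z(m)+\min_{v\in V_z}v(e)$, with equality when $m$ is
the degree of a test element for a minimizing vertex. The following
result is \cite[Lemma~3.6 and Theorem~3.8]{Li}.

\begin{theorem}\label{fiber-thm}
  The homogeneous LNDs of fiber type on $A$ are exactly the
  derivations
  $$\varphi\partial_{\rho,e}:\ f\chi^m\longmapsto
  \rho(m)\,\varphi f\chi^{m+e}\,,$$
  where $e\in S_\rho(\sigma)$ and
  $0\neq\varphi\in H^0(C,\OO_C(\lfloor-D_e\rfloor))$. The kernel of
  $\varphi\partial_{\rho,e}$ is the sum of the $A_m\chi^m$ with
  $\rho(m)=0$.
\end{theorem}

\begin{proof}
  An LND of fiber type extends to a $K_0$-linear LND of
  $K_0\cdot A=K_0[\Gamma]$, where $\Gamma=\{m\mid A_m\neq0\}$. By
  Theorem~\ref{toric-thm} it equals $\varphi\partial_{\rho,e}$ with
  $\varphi\in K_0^*$ and $e\in S_\rho(\sigma)$. Every such derivation
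  is an LND of $K_0[\sigma^\vee_M]$, so it remains to see when it
  preserves $A$. By \eqref{member}, the inequalities
  $\ord_z\varphi+v(e)\geq0$, for $z\in C$ and $v\in V_z$, are
  sufficient. Applying the derivation to a test element for $(z,v)$,
  for which $\rho(m)>0$, shows that they are necessary. Together they
  say that $\divi\varphi\geq D_e$.
\end{proof}

\subsection{Homogeneous LNDs of horizontal type}

For a homogeneous LND $\partial$ on $A$, we denote by
$\omega^\vee(\partial)$ the set of nonnegative rational combinations
of the degrees occurring in $\ker\partial$. We first introduce the
model for all LNDs of horizontal type.

\begin{notation}\label{model}
  Let $\hM=M\oplus\ZZ$, and identify $\chi^{(m,r)}$ with $t^r\chi^m$,
  where $t$ is the coordinate of $\AF^1=\PP^1\setminus\{\infty\}$.
  Given $p\in N_\QQ$ and $e\in M$, let $d$ be the least positive
  integer with $dp\in N$, and put
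  $$L=\{m\in M\mid p(m)\in\ZZ\},\qquad s=-\tfrac1d-p(e),\qquad
  \hrho=(dp,d),\qquad\he=(e,s)\,.$$
  Then $\hrho(\he)=-1$. So if $s\in\ZZ$, the derivation
  \begin{equation}\label{formula}
    \partial_{\hrho,\he}(t^r\chi^m)=d\,\big(r+p(m)\big)\,t^{r+s}\chi^{m+e}
  \end{equation}
  is an LND of the algebra
  $P=\bigoplus_{r+p(m)\geq0}\KK\,t^r\chi^m$, and it does not
  annihilate $t$. In order to treat all points of $\PP^1$ together, we
  set
  $$(v_z,s_z)=\begin{cases}
    (p,\,s)&\mbox{if }z=0,\\
    (0,\,-1)&\mbox{if }z\in\KK^*,\\
    (-p,\,-s)&\mbox{if }z=\infty.
  \end{cases}$$
  Thus $f\chi^m\in P$ if and only if $\ord_zf+v_z(m)\geq0$ for all
  $z\in\AF^1$.
\end{notation}

The following lemma takes the place of the reduction to surfaces.

\begin{lemma}\label{normal-form}
  Let $\partial$ be a homogeneous LND of horizontal type and degree
  $e$ on $A$. Then $C$ is $\AF^1$ or $\PP^1$, and
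  $\omega^\vee(\partial)$ has full dimension. Moreover, for a suitable
  coordinate $t$ and after a change of characters, there is
  $p\in N_\QQ$ such that $s\in\ZZ$, $A\subseteq P$ and
  $\partial=\partial_{\hrho,\he}$.
\end{lemma}

\begin{proof}
  Let $A\subseteq R[x]$ be as in Lemma~\ref{slice}. If $\partial$
  killed a nonconstant $f\in K_0$, it would kill the algebraic
  extension $K_0$ of $\KK(f)$. Hence the degree zero part of $R$ is
  $\KK$. The nonzero homogeneous elements of $R$ are invertible, so
  their degrees form a lattice $L'$, and each graded piece has
  dimension at most one. Lifting a basis of $L'$ to homogeneous
  elements $y_i$, we get $R=\KK[y_1^{\pm1},\ldots,y_l^{\pm1}]$.

  Let $G$ be the group of Laurent monomials in $y_1,\ldots,y_l,x$, and
  let $\nu:G\to\ZZ$ be the exponent of $x$. Since $A\subseteq\KK[G]$,
  the homomorphism $\deg:G\to M$ is onto. We choose a splitting and
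  take it as our new system of characters $m\mapsto\chi^m$. The
  degrees of the $y_i$ are independent, so $\nu$ is injective on the
  kernel of $\deg$. This kernel is therefore generated by one element
  $t\in K_0$. Thus $G=\{t^r\chi^m\}$ and $A_m\subseteq\KK[t^{\pm1}]$
  for all $m$, whence $K_0=\KK(t)$. In particular $t\neq1$, and we may
  assume that $d:=\nu(t)>0$.

  Define $p\in N_\QQ$ by $\nu(t^r\chi^m)=d(r+p(m))$. Since $\nu(x)=1$,
  the vector $(dp,d)$ is primitive, so $d$ is as in
  Notation~\ref{model}. The monomial $x^{-1}$ has degree $e$ and
  $\nu(x^{-1})=-1$, so $s\in\ZZ$ and $x^{-1}=t^s\chi^e$. Now $R[x]=P$,
  and $d/dx$ multiplies each $g\in G$ by $\nu(g)x^{-1}$. This is
  \eqref{formula}.

  The degrees of $\ker\partial$ generate $L'=\deg(\ker\nu)=L$, which
  has finite index in $M$. So $\omega^\vee(\partial)$ has full
  dimension. Finally, $C$ is an open subset of $\PP^1$ with
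  $\OO(C)=A_0\subseteq\KK[t]$. It contains every $z\in\AF^1$, for
  otherwise $1/(t-z)$ would lie in $A_0$.
\end{proof}

\begin{example}
  One of the examples in \cite{Li} is
  $A=\KK[x_1,\ldots,x_4]/(x_1+x_1^2x_2^4+x_3x_4)$, where the variables
  have degrees $(4,0)$, $(-1,0)$, $(-4,1)$, $(8,-1)$. For the LND
  $$\partial=x_3\frac{\partial}{\partial x_2}
  -4x_1^2x_2^3\frac{\partial}{\partial x_4}$$
  of degree $(-3,1)$ we find $R=\KK[x_1^{\pm1},x_3^{\pm1}]$,
  $x=x_2/x_3$ and $t=x_1x_2^4$, so that $d=4$. The choice
  $\chi^{(1,0)}=x_2^{-1}$, $\chi^{(0,1)}=x_3x_2^{-4}$ gives
  $p=(-\frac14,-1)$ and $s=0$.
\end{example}

In the next four lemmas $C$ is $\AF^1$ or $\PP^1$. We compute the
kernel first.

\begin{lemma}\label{kernel}
  Suppose that $s\in\ZZ$ and $A\subseteq P$. Then
  $$\delta=\{m\in\sigma^\vee\mid h_z(m)=v_z(m)\mbox{ for all }z\in\AF^1\}$$
  is a cone, and
  $A\cap\ker\partial_{\hrho,\he}=\bigoplus_{m\in\delta\cap L}\KK\,t^{-p(m)}\chi^m$.
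\end{lemma}

\begin{proof}
  Since $A\subseteq P$, Lemma~\ref{test}(i) gives $h_z\leq v_z$ on
  $\sigma^\vee$ for $z\in\AF^1$. So $\delta$ is the cone defined in
  $\sigma^\vee$ by the inequalities $h_z\geq v_z$. By \eqref{formula},
  the kernel in $P$ is spanned by the $t^{-p(m)}\chi^m$ with $m\in L$,
  and $\ord_zt^{-p(m)}=-v_z(m)$. For such a monomial, the conditions
  \eqref{member} over $\AF^1$ say that $m\in\delta$. If $C=\PP^1$, the
  condition at $\infty$ then holds as well, because
  $p(m)+h_\infty(m)=\deg\DD(m)\geq0$.
\end{proof}

\begin{definition}\label{standard}
  Let $\omega^\vee$ be a maximal cone of $\Lambda(\DD|_{\AF^1})$. We
  say that $\DD$ is in \emph{standard form} for $\omega^\vee$ if $h_z$
  vanishes on $\omega^\vee$ for all $z\in\KK^*$. We then apply
  Notation~\ref{model} to the linear form $p$ which agrees with $h_0$
  on $\omega^\vee$.
\end{definition}

We assume, up to and including Lemma~\ref{floors}, that $\DD$ is in
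standard form. Then $v_z\in V_z$ for all $z\in\AF^1$. Hence
$A\subseteq P$, $\omega^\vee=\delta$, and the dual cone $\omega$ is
spanned by $\sigma$ and the finite set
$$Q=\{v-v_z\mid z\in\AF^1,\ v\in V_z\setminus\{v_z\}\}\,.$$
If $C=\AF^1$, we put $V_\infty=\emptyset$ and $h_\infty=+\infty$. If
$C=\PP^1$, properness gives
\begin{equation}\label{positive}
  p(m)+h_\infty(m)\geq\deg\DD(m)>0\quad
  \mbox{for $m$ in the interior of }\sigma^\vee\,,
\end{equation}
and in particular $v_\infty\notin V_\infty$. For
$\gamma\in\{\sigma,\omega\}$, let
$$\widehat\gamma=\cone\big((\gamma,0),\,(p,1),\,(V_\infty,-1)\big),
\qquad\mbox{so that}\qquad
\widehat\gamma^\vee=\{(m,r)\mid m\in\gamma^\vee,\ -p(m)\leq r\leq h_\infty(m)\}\,.$$
By \eqref{positive}, $\widehat\gamma^\vee$ has full dimension, so
$\widehat\gamma$ is pointed. By \eqref{member}, $A$ lies between two
toric algebras:
\begin{equation}\label{sandwich}
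  \KK[\homega^\vee\cap\hM]=\bigoplus_{m\in\omega^\vee\cap M}A_m\chi^m
  \ \subseteq\ A\ \subseteq\ \KK[\hsigma^\vee\cap\hM]\,,
\end{equation}
and inside the larger one it is defined by those inequalities of
\eqref{member} in which $v\neq v_z$.

The stability of $A$ will be governed by the condition
\begin{equation}\label{V}\tag{V}
  v(e)+s_z\geq0\qquad\mbox{for all }z\in C\mbox{ and }
  v\in V_z\setminus\{v_z\}\,.
\end{equation}
Substituting the values of $v_z$ and $s_z$, we see that \eqref{V}
implies
\begin{equation}\label{signs}
  q(e)\geq\tfrac1d\ \mbox{ for }q\in Q,\qquad\mbox{and}\qquad
  w(e)-s=(p+w)(e)+\tfrac1d\geq0\ \mbox{ for }w\in V_\infty\,.
\end{equation}

\begin{lemma}\label{cones}
  Suppose that $s\in\ZZ$ and that \eqref{V} holds. Then
  $\he\in S_{\hrho}(\homega)$ if and only if
  $\he\in S_{\hrho}(\hsigma)$.
\end{lemma}

\begin{proof}
  By \eqref{signs}, $\he$ is nonnegative on $(Q,0)$ and on
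  $(V_\infty,-1)$. As $\homega$ is spanned by $\hsigma$ and $(Q,0)$,
  the ``if'' part follows from \eqref{root}.

  Let $\he\in S_{\hrho}(\homega)$, and put
  $\sigma^+=\{u\in\sigma\mid u(e)\geq0\}$. By \eqref{root}, it
  suffices to show that for $u\in\sigma\setminus\sigma^+$ the vector
  $(u,0)$ lies in the cone spanned by $(\sigma^+,0)$, $(p,1)$ and
  $(V_\infty,-1)$. Applying \eqref{root} to $\homega$, we can write
  $$(u,0)=(u',0)+\sum_{q\in Q}b_q\,(q,0)+c\,(p,1)
  +\sum_{w\in V_\infty}a_w\,(w,-1)$$
  with $u'\in\sigma^+$ and nonnegative coefficients. Let
  $b=\sum b_q$. Evaluating at $\he$ gives $0>u(e)\geq(b-c)/d$, so
  $c>b$. The last coordinate gives $\sum a_w=c>0$. Hence $C=\PP^1$,
  the point $\bar w=\frac1c\sum a_ww$ lies in $\conv(V_\infty)$, and
  $$u=\Big(u'+\sum_{q\in Q}b_q\,(p+q+\bar w)\Big)+(c-b)(p+\bar w)\,.$$
  For $q=v-v_z$, the vector $p+q+\bar w$ is the sum of $v$, of
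  $\bar w$, and of the $v_{z'}$ with $z'\in\AF^1\setminus\{z\}$. So it
  belongs to $\deg\DD\subseteq\sigma$, and by \eqref{signs} even to
  $\sigma^+$. Thus the first summand lies in $\sigma^+$, while
  $(p+\bar w,0)=(p,1)+(\bar w,-1)$.
\end{proof}

We can now decide the stability of $A$, for all values of $d$ at once.

\begin{lemma}\label{stable}
  Suppose that $s\in\ZZ$. Then $\partial=\partial_{\hrho,\he}$
  preserves $A$ if and only if \eqref{V} holds and
  $\he\in S_{\hrho}(\homega)$.
\end{lemma}

\begin{proof}
  For $0\neq f\in A_m$ we have $\partial(f\chi^m)=g\chi^{m+e}$, where
  $g=d\cdot t^s\,(tf'+p(m)f)$. At every $z\in\PP^1$,
  \begin{equation}\label{order}
    \ord_zg\geq\ord_zf+s_z,\qquad\mbox{with equality if}\quad
    \ord_zf+v_z(m)\neq0\,.
  \end{equation}
  Indeed, for $z=0$ and $z=\infty$ we apply \eqref{formula} to the
  lowest and to the highest term of the Laurent polynomial $f$. For
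  $z\in\KK^*$, if $f=c(t-z)^r+\cdots$, then
  $g=d\,c\,r\,z^{s+1}(t-z)^{r-1}+\cdots$.

  Assume that $\partial$ preserves $A$. Let $f\chi^m$ be a test
  element for $(z,v)$, where $v\neq v_z$. Then $v(m)\neq v_z(m)$: for
  $z\in\AF^1$ because $v_z\in\Delta_z$, and for $z=\infty$ by
  \eqref{positive}. So equality holds in \eqref{order}, and
  $$0\leq\ord_zg+v(m+e)=v(e)+s_z\,.$$
  This proves \eqref{V}. By \eqref{signs}, if $m\in\omega^\vee$ and
  $m+e\in\sigma^\vee$, then $m+e\in\omega^\vee$. Hence $\partial$
  restricts to an LND of the smaller toric algebra in
  \eqref{sandwich}, and Theorem~\ref{toric-thm} gives
  $\he\in S_{\hrho}(\homega)$.

  Conversely, assume both conditions. By Lemma~\ref{cones} and
  Theorem~\ref{toric-thm}, $\partial$ preserves the larger toric
  algebra in \eqref{sandwich}. It remains to check the inequalities
  with $v\neq v_z$, and for $f\chi^m\in A$ these follow from
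  \eqref{order}:
  \[
  \ord_zg+v(m+e)\geq\big(\ord_zf+v(m)\big)+\big(v(e)+s_z\big)\geq0\,.
  \qedhere
  \]
\end{proof}

The last lemma only translates \eqref{V} into the language of
\cite{Li}. Let $d_z=1$ for $z\in\KK^*$, and $d_0=d_\infty=d$. Note
that $d_zs_z$ is always an integer.

\begin{lemma}\label{floors}
  Condition \eqref{V} holds if and only if
  \begin{equation}\label{floor}
    \lfloor d_zh_z(m+e)\rfloor-\lfloor d_zh_z(m)\rfloor\geq-d_zs_z
  \end{equation}
  for all $z\in C$ and $m\in\sigma^\vee_M$ such that
  $m+e\in\sigma^\vee$ and either $z=\infty$ or
  $h_z(m+e)\neq v_z(m+e)$.
\end{lemma}

\begin{proof}
  For such $z$ and $m$ we have $h_z(m+e)=v(m+e)$ with
  $v\in V_z\setminus\{v_z\}$. So \eqref{V} gives
  $h_z(m+e)\geq h_z(m)-s_z$, and \eqref{floor} follows. Conversely,
  let $v\in V_z\setminus\{v_z\}$. Then \eqref{floor} applies to the
  degree $m$ of a test element for $(z,v)$. Since $v(m)\in\ZZ$, it
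  reads $\lfloor d_zv(e)\rfloor\geq-d_zs_z$.
\end{proof}

We arrive at the main classification, \cite[Theorem~3.28]{Li}. A
linear function on a full-dimensional cone is called \emph{integral}
if it is given by an element of $N$.

\begin{theorem}\label{main}
  Let $A=A[C,\DD]$ with $\DD$ proper, let $\omega^\vee\subseteq M_\QQ$
  be a cone, and let $e\in M$. The algebra $A$ carries a homogeneous
  LND $\partial$ of horizontal type with $\deg\partial=e$ and
  $\omega^\vee(\partial)=\omega^\vee$ if and only if conditions
  (i)--(v) below hold for some choice of the point $z_0$ and, when $C$
  is projective, of the point $z_\infty$.
  \begin{enumerate}
  \item[(i)] Either $C\simeq\AF^1$ and $C_0=C$, or $C\simeq\PP^1$ and
    $C_0=C\setminus\{z_\infty\}$. Moreover $z_0\in C_0$, the cone
    $\omega^\vee$ is maximal in $\Lambda(\DD|_{C_0})$, and
    $h_z|_{\omega^\vee}$ is integral for all
    $z\in C_0\setminus\{z_0\}$.
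  \end{enumerate}
  Given (i), choose a coordinate with $z_0=0$ and $C_0=\AF^1$, and
  characters for which $\DD$ is in standard form. The remaining
  conditions do not depend on these choices.
  \begin{enumerate}
  \item[(ii)] The number $s=-\frac1d-p(e)$ is an integer, and
    $(e,s)\in S_{\hrho}(\homega)$.
  \end{enumerate}
  Whenever $m$ and $m+e$ both lie in $\sigma^\vee_M$:
  \begin{enumerate}
  \item[(iii)] $\lfloor h_z(m+e)\rfloor-\lfloor h_z(m)\rfloor\geq1$
    for each $z\in\KK^*$ with $h_z(m+e)\neq0$;
  \item[(iv)] $\lfloor dh_0(m+e)\rfloor-\lfloor dh_0(m)\rfloor\geq1+dp(e)$,
    provided that $h_0(m+e)\neq p(m+e)$;
  \item[(v)] $\lfloor dh_\infty(m+e)\rfloor-\lfloor dh_\infty(m)\rfloor\geq-1-dp(e)$,
    provided that $C=\PP^1$.
  \end{enumerate}
  Every such $\partial$ is, for some $z_0$ and $z_\infty$ as above, a
  scalar multiple of \eqref{formula}. Its kernel is
  $$\ker\partial=\bigoplus_{m\in\omega^\vee\cap L}\KK\,\varphi_m\chi^m\,,$$
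  where $\varphi_m=t^{-p(m)}$ satisfies
  $\divi(\varphi_m)|_{C_0}+\DD(m)|_{C_0}=0$.
\end{theorem}

\begin{proof}
  In standard form, conditions (iii), (iv) and (v) are \eqref{floor}
  for $z\in\KK^*$, $z=0$ and $z=\infty$. By Lemma~\ref{floors}, they
  are together equivalent to \eqref{V}.

  Under (i), the change of characters given on $\omega^\vee\cap M$ by
  $\psi(m)=\prod_{z\in\KK^*}(t-z)^{-h_z(m)}$ puts $\DD$ in standard
  form. Two standard forms with the same $z_0$ and $z_\infty$ differ
  by rescaling $t$ and the characters by constants, and by a change
  $\psi(m)=t^{u(m)}$ with $u\in N$. The latter is an automorphism of
  $\hM$. It translates $\Delta_0$ by $u$, $\Delta_\infty$ by $-u$, and
  $s$ by $-u(e)$. So (ii) and \eqref{V} are unaffected, and the
  derivation \eqref{formula} changes only by a scalar.

  Suppose that $\partial$ exists, and take the coordinate and the
  characters of Lemma~\ref{normal-form}. By Lemma~\ref{kernel},
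  $\omega^\vee=\delta$ and the kernel is as stated. Since $\delta$ has
  full dimension and has the form \eqref{maxcone}, it is a maximal
  cone of $\Lambda(\DD|_{\AF^1})$. So (i) holds, and $\DD$ is already
  in standard form, with the same $p$. Lemma~\ref{stable} now gives
  (ii) and \eqref{V}.

  Conversely, suppose that (i)--(v) hold. By Lemma~\ref{stable}, the
  LND \eqref{formula} of $P$ preserves $A$. Its restriction $\partial$
  has degree $e$ and is of horizontal type because $\partial t\neq0$.
  By Lemma~\ref{kernel}, $\omega^\vee(\partial)=\delta=\omega^\vee$.
\end{proof}

\begin{remark}
  Condition (ii) refers to the smaller toric algebra in
  \eqref{sandwich}, as in \cite{Li} and \cite{AL}. By
  Lemma~\ref{cones}, the theorem remains true with $\hsigma$ in place
  of $\homega$. That lemma also ensures that $\partial$ vanishes in
  the degrees $m$ with $m+e\notin\sigma^\vee$, about which (iii)--(v)
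  say nothing.
\end{remark}

\subsection{The surface case}

Let $n=1$ and $\sigma=\QQ_{\geq0}$, so that $X=\spec A$ is an elliptic
or parabolic surface. The only full-dimensional subcone of
$\sigma^\vee$ is $\sigma^\vee$ itself. If $A$ has a homogeneous LND of
horizontal type, then $\omega=\sigma$, both inclusions in
\eqref{sandwich} are equalities, and $X$ is toric. This fact, due to
Flenner and Zaidenberg \cite[Theorems~3.3 and~3.16]{FZ}, is the input
from surface theory in the proof in \cite{Li}. Here it is a
consequence of the general argument.

\end{document}
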